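# Resonance Theory for Perturbations with Arbitrary Time Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bound states coupled to a continuum by a perturbation $W(t)$ of small size $w$, whose dependence on time is only bounded and measurable. We assume the local decay estimate of Soffer and Weinstein, with rate $t^{-r}$, $r>2$. We prove that the bound part of the solution obeys a linear equation without memory, with an error $O(w^2)$ for all times. No Fermi golden rule condition is imposed, and the number of bound states is arbitrary. The equation is explicit when $r>3$. For a single bound state and every $r>2$, the survival probability is $e^{-\Lambda(t)}+O(w^2)$, where $\Lambda$ is the probability radiated by a standing wave. Ionization is then complete if and only if $\Lambda(t)\to\infty$. The condition $r>2$ and the order of the error are optimal.

## 1. Introduction

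An atom in a laser pulse and a guided mode in an imperfect optical fiber are both bound states which leak slowly into a continuum. The rate of leakage is traditionally computed from Fermi's golden rule. That rule presupposes a perturbation with definite frequencies, and it gives no lifetime when first order transitions are forbidden.

The mathematical setting is the equation
$$i\partial_t\phi=(H_0+W(t))\phi ,\tag{1.1}$$
where $H_0$ has bound states and continuous spectrum, and $W$ has small size $w$.

Soffer and Weinstein [SW1] treated a constant $W$ and a simple embedded eigenvalue. They assumed local decay of the continuum at a rate $t^{-r}$, $r>2$, and a lower bound $\Gamma\ge\delta_0w^2$ on the golden rule constant. They proved that the eigenvalue disappears, and they expanded the solution into a damped mode, a free wave and a remainder $O(w)$. Their exponential law for the survival amplitude has error $O(w)$ for $t\le Tw^{-2}$.

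**Problem.** *Describe the bound part of the solution for all times, when nothing is known about the time dependence of $W$ or about the strength of the resonance.*

We shall prove the following.

(i) Under the decay hypothesis of [SW1], the bound part obeys a time-local equation with error $O(w^2)$, uniformly in time. No golden rule, simplicity or spectral gap is needed. For $r>3$ the equation is explicit.

(ii) For a single bound state and $r>2$ the decay law has a closed form. It gives a necessary and sufficient condition for complete ionization.

(iii) For $r=2$ no time-local law holds in general, and $O(w^2)$ cannot be improved.

The method is as follows. Eliminating the radiation gives an equation with memory for the bound amplitude,
$$a'(t)=-\int_{s<t}K(t,s)a(s)\,ds ,$$
where $K$ is a positive definite kernel. We split the retarded kernel as $\frac12\operatorname{sgn}(t-s)K+\frac12K$. The first part is conservative and contains all the frequency shifts. Any error in it accumulates, so we remove it exactly, by using its solutions as a moving frame. In that frame the amplitude moves only by radiating. Since the total radiation is bounded, its derivative is square integrable over the whole half line. This estimate replaces the golden rule.

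The exponential law goes back to Weisskopf and Wigner [WW], and its analysis through Volterra equations to Davies [D]. For constant $W$, the theory of [SW1] was extended in [MS], [CS] and [CGH]. For constant $W$ and a simple eigenvalue, a uniform error $O(w^2)$ without a golden rule condition is already known. It was proved by Hunziker [Hu] in the analytic case, and in [JN], [CJN] in the smooth case. Those proofs use the resolvent of a fixed operator.

For time-dependent $W$, earlier decay laws rely on special structure.

- Periodic forcing was treated in [SW2], and almost periodic forcing by Kirr and Weinstein [KW1], [KW2]. The exponential law of [KW1, Theorem 2.3] has error $O(w)$ for $t\le Tw^{-2}$. It assumes a golden rule, a small denominator condition, and singular decay estimates at all resonant frequencies.
- Joye and Merkli [JM] treated slowly varying, separated levels. Their error contains a term $w^4T$, where $T$ is the length of the time interval.
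- Master equations for arbitrary driving, such as that of [ML], are controlled on times of order $w^{-2}$.
- Complete ionization is known for Markovian forcing [P], and conditions for it are known in periodic models [CCLR].

We know of no earlier uniform decay law, or exact ionization criterion, for general time dependence.

The splitting of the kernel is borrowed from radiation theory [He], [WF]. For constant $W$, our frame reduces to the equation for the resonance energy used in [O] and [CJN].

Section 2 states the results. Section 3 derives the amplitude equation, and Sections 4 and 5 contain the estimates. Section 6 gives applications and proves (iii). The appendices contain the construction of the frame, the case $2<r\le3$ of (i), and the proof of the ionization criterion.

## 2. Framework and statement of the main theorem

The Hilbert space $\mathcal H$ is separable, and inner products are antilinear in the first entry. Operator integrals and derivatives are meant strongly, and solutions of (1.1) are mild solutions. We write $\langle t\rangle=(1+t^2)^{1/2}$.

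**Hypotheses on $H_0$.**

**(H1)** $H_0$ is self-adjoint, and $P_c^\#$ is a Borel function of $H_0$ with $0\le P_c^\#\le1$.

**(H2)** *Local decay.* For some self-adjoint weight $\rho$ with $\|\rho\|\le1$ and some $r>1$,
$$\|\rho\, e^{-iH_0t}P_c^\#\rho\|\le C_0\langle t\rangle^{-r}.$$

Put
$$\chi=(P_c^\#)^{1/2},\qquad \eta=(1-P_c^\#)^{1/2},\qquad \mathcal E=\overline{\operatorname{Ran}\eta}.$$
The space $\mathcal E$ holds everything for which no decay is known, and it may be infinite dimensional. We call $\eta\phi$ the *bound part* of $\phi$.

We speak of a *single bound state* if $1-P_c^\#$ is the projection onto one normalized eigenvector $\psi_0$. Its eigenvalue $\lambda_0$ may be embedded or not. In that case we identify $\mathcal E$ with $\mathbb C$.

**Conditions on $W$.**

**(W1)** The $W(t)$ are self-adjoint, uniformly bounded and strongly measurable. Moreover $\chi W(t)=\chi\rho\widetilde W(t)\rho$, with $\widetilde W$ strongly measurable and $0<w\equiv\sup_t\|\widetilde W(t)\|$.

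**(W2)** $\widetilde W$ vanishes outside an interval of length $T_0\in(0,\infty]$, and $w+\varepsilon\le\theta$, where
$$k(\tau)=4C_0w^2\langle\tau\rangle^{-r}\,1_{|\tau|\le T_0},\qquad \varepsilon=\int_0^\infty\tau k(\tau)\,d\tau .$$

The small number $\theta$ and all constants $C$ depend only on $C_0$ and $r$.

**Remarks.** (i) For $r>2$ we take $T_0=\infty$. Then $\varepsilon$ is a constant times $w^2$, and (W2) only says that $w$ is small. For $r\le2$ we study a window of length $T_0$ by switching $W$ off outside it.

(ii) In [SW1], $\rho=\langle x\rangle^{-\sigma}$ and $P_c^\#$ removes eigenvalues, thresholds and high energies. Their hypothesis (H4) is (H2) with $r>2$. It survives multiplication of $P_c^\#$ by a smooth cutoff supported in their interval $\Delta$. With that choice, $w$ is at most their norm $|||W|||$. Away from thresholds, commutator methods typically give (H2) for every $r$ [JMP].

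Let $u(t)$ be the propagator of $H_0+\eta W(t)\eta$ on $\mathcal E$. Let $u_c(t)$ be that of $H_0+\chi W(t)\chi$ on $\mathcal H$. Both equal $1$ at $t=0$. Define
$$v(t)=u_c(t)^*\chi W(t)\eta\,u(t),\qquad K(t,s)=v(t)^*v(s),\qquad G(t,s)=\rho\chi\,u_c(t)u_c(s)^*\chi\rho .$$

**Proposition 2.1.** *Let $G_0(t)=\rho e^{-iH_0t}P_c^\#\rho$. If $w\le\theta$, then*
$$\|G(t,s)\|\le2C_0\langle t-s\rangle^{-r},\qquad \|G(t,s)-G_0(t-s)\|\le Cw\langle t-s\rangle^{-r}.$$
*In particular $\|K(t,s)\|\le\frac12k(t-s)$.*

**Proposition 2.2** (Standing waves). *The equation*
$$B'(t)=-\tfrac12\int_{\mathbb R}\operatorname{sgn}(t-s)K(t,s)B(s)\,ds,\qquad B(0)=1,\tag{2.1}$$
*has a unique bounded solution with values in the operators on $\mathcal E$. Each $B(t)$ is invertible, and $\|B(t)^*B(t)-1\|\le2\varepsilon$.*

Both are proved in Appendix A. Now set
$$f(t)=v(t)B(t),\qquad \mathcal K(t,s)=f(t)^*f(s),$$
so that $\|\mathcal K(t,s)\|\le k(t-s)$. Define
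$$\Gamma(t)=\tfrac12\int_{\mathbb R}\mathcal K(t,s)\,ds,\qquad X(t)=\iint_{s<t<t'}\mathcal K(t',s)\,ds\,dt',\qquad M=B^*B-X .$$
We often use the identity $\iint_{s<t<t'}k(t'-s)\,ds\,dt'=\varepsilon$. It gives $\|M-1\|\le3\varepsilon$. The *effective equation* is
$$M(t)\,c'=-\Gamma(t)\,c .\tag{2.2}$$
Let $Y(t,s)$ be its propagator, and put $Z(t,s)=B(t)Y(t,s)B(s)^{-1}$. For a single bound state, $f(t)$ is a vector and we put
$$\Lambda(t,s)=\Big\|\int_s^tf(\tau)\,d\tau\Big\|^2 .$$
Finally, let
$$\delta(T)=w^2\int_0^\infty\tau\min(\tau,T)\,k(\tau)\,d\tau .$$
Then $\delta(T)\le Cw^4$ if $r>3$, and $\delta(T)\le Cw^4\langle T\rangle^{3-r}$ if $2<r<3$.

**Theorem 2.1.** *Assume* (H) *and* (W). *Let $\phi$ be a normalized solution of* (1.1) *with $\chi\phi(s)=\chi\rho\xi$ for some $\xi\in\mathcal H$. Put $a(t)=u(t)^*\eta\phi(t)$. Then for $t\ge s$,*
$$\phi(t)=\eta\,u(t)a(t)+e^{-iH_0(t-s)}P_c^\#\phi(s)+\mathcal R(t),\qquad\|\rho\mathcal R(t)\|\le Cw(1+\|\xi\|).\tag{2.3}$$

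(a) *If $\delta(t-s)\le\theta$, then*
$$\|a(t)-Z(t,s)a(s)\|\le C\big(\varepsilon+\delta(t-s)+w\|\xi\|\big).$$
*In particular, for $r>3$ the error is at most $C(w^2+w\|\xi\|)$ for all $t\ge s$.*

(b) *For a single bound state and all $t\ge s$,*
$$\Big|a(t)-\frac{B(t)}{B(s)}\,e^{-\Lambda(t,s)/2}\,a(s)\Big|\le C(\varepsilon+w\|\xi\|).$$

(c) *Let $r>2$, with $\mathcal E$ arbitrary. There is a piecewise constant generator of norm at most $Cw^2$, independent of $\phi$ and $s$, whose propagator $\widetilde Z$ satisfies*
$$\|a(t)-\widetilde Z(t,s)a(s)\|\le C(w^2+w\|\xi\|)\qquad\text{for all }t\ge s\ge0 .$$

All localized data $\phi(s)=\rho\xi$ are admitted. For bound states, $\chi\phi(s)=0$ and we may take $\xi=0$.

Suppose that $P_c^\#$ is a projection. We say that *ionization is complete* if $\eta\phi(t)\to0$ as $t\to+\infty$ for every solution.

**Corollary 2.1.** *Let $r>2$, let $P_c^\#$ be a projection, and let $\rho$ be injective.*

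(a) *For a single bound state and $\phi(s)=\psi_0$,*
$$\sup_{t\ge s}\Big|\,|(\psi_0,\phi(t))|^2-e^{-\Lambda(t,s)}\Big|\le Cw^2 .$$
*Ionization is complete if and only if $\Lambda(t,0)\to\infty$. Otherwise, for all large $s$, the survival probability stays above $1-Cw^2$ forever.*

(b) *For arbitrary $\mathcal E$ and $r>3$, ionization is complete if and only if every solution of* (2.2) *tends to zero.*

(c) *If ionization is complete, every solution is asymptotic in norm to a free wave $e^{-iH_0t}\phi_+$.*

**Remark.** These results have some limits.

- For general $\mathcal E$ and $2<r\le3$, the law valid for all times is not explicit. For $2<r<3$ the explicit law keeps the error $O(w^2)$ up to times $w^{-2/(3-r)}\gg w^{-2}$.
- The corollary needs decay on the whole continuum, since general forcing reaches all energies.
- We do not reprove the spectral statements of [SW1], and we do not treat the unbounded $W$ allowed there.

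## 3. Decomposition and extraction of the damping term

Put $d=u_c^*\chi\phi$. Since $\phi=\eta(\eta\phi)+\chi(\chi\phi)$, equation (1.1) gives
$$ia'=v^*d,\qquad id'=va .\tag{3.1}$$
This system has a unitary propagator $\mathcal U(t,s)$ on $\mathcal E\oplus\mathcal H$. Let $U(t,s)$ be its block from $\mathcal E$ to $\mathcal E$. Then $\|U\|\le1$, $U(t,s)^*=U(s,t)$, and for all $t,s$,
$$\partial_tU(t,s)=-\int_s^tK(t,\tau)U(\tau,s)\,d\tau .$$
Duhamel's formula, applied to the pair $(a,\,d-d(\tau))$, gives
$$a(t)=U(t,\tau)a(\tau)-i\int_\tau^tU(t,t')\,v(t')^*d(\tau)\,dt'.\tag{3.2}$$
For solutions with $d(s)=0$ and $s\le\tau\le t$, this becomes a form of Ersak's regeneration identity [E]:
$$U(t,s)-U(t,\tau)U(\tau,s)=-\int_\tau^t\!\!\int_s^\tau U(t,t')K(t',s')U(s',s)\,ds'\,dt'.\tag{3.3}$$
The right side has norm at most $\varepsilon$.

For the data of the theorem, Proposition 2.1 gives $\|v(t)^*d(s)\|\le Cw\langle t-s\rangle^{-r}\|\xi\|$. Hence $a(t)=U(t,s)a(s)+O(w\|\xi\|)$ by (3.2). Integrating the second equation in (3.1), we also get
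$$\rho P_c^\#\phi(t)=G(t,s)\xi-i\int_s^tG(t,\tau)\widetilde W(\tau)\rho\,\eta\,u(\tau)a(\tau)\,d\tau .\tag{3.4}$$
With Proposition 2.1, this proves (2.3). It remains to approximate $U(t,s)$.

Fix $I=[t_0,t_1]$. Here and in Section 4, $c$ and $y$ denote Lipschitz maps $I\to\mathcal E$, extended to $\mathbb R$ by their endpoint values. Define
$$\Phi c=\int_If(t)c(t)\,dt,\qquad \mathcal Lc(t)=B(t)^*\Big[(Bc)'(t)+\int_{t_0}^tK(t,s)B(s)c(s)\,ds\Big].$$
Thus $\mathcal Lc=0$ on $I$ when $Bc=U(\cdot,t_0)x$. By (2.1), $B^*B'=\Gamma-\int_{s<t}\mathcal K(t,s)\,ds$. Therefore
$$\mathcal Lc=B^*Bc'+\Gamma c-\int_{s<t}\mathcal K(t,s)\big(c(t)-c(s)\big)ds-\int_{s<t_0}\mathcal K(t,s)c(t_0)\,ds .\tag{3.5}$$

**Proposition 3.1.**
$$\Big|\int_I(y,\ \mathcal Lc-Mc'-\Gamma c)\,dt\Big|\le3\varepsilon\|y\|_\infty\|c\|_\infty+w^{-2}\delta(|I|)\,\|y'\|_2\|c'\|_2 .$$

*Proof.* The last term of (3.5) contributes at most $\varepsilon\|y\|_\infty\|c\|_\infty$.

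In the third term, extend the $t$ integration to $\mathbb R$. The added integrand vanishes unless $s<t_1<t$, so this costs at most $2\varepsilon\|y\|_\infty\|c\|_\infty$. Now write $c(t)-c(s)=\int_s^tc'(p)\,dp$ and $y(t)=y(p)+\int_p^ty'(q)\,dq$. This gives
$$\iint_{s<t}\big(y(t),\mathcal K(t,s)(c(t)-c(s))\big)=\int_I(y,Xc')+\int_{s<p<q<t}\big(y'(q),\mathcal K(t,s)c'(p)\big).$$
The first term turns $B^*B$ into $M$.

The second is at most $\iint_{p<q}k_2(q-p)\|y'(q)\|\|c'(p)\|$, where $k_2(\tau)=\int_\tau^\infty(\sigma-\tau)k(\sigma)\,d\sigma$. Since $\int_0^Tk_2\le w^{-2}\delta(T)$, Young's inequality finishes the proof. ∎

## 4. Estimates uniform in time

We prove part (a). The next lemma controls the motion of the amplitude by the radiation it emits.

**Lemma 4.1.** *If $\mathcal Lc=0$ on $I$, or if $c$ solves* (2.2) *on $I$, then*
$$\|c'\|_2\le Cw\big(\|\Phi c\|+\|c\|_\infty\big).$$

*Proof.* For $t\in I$,
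$$2\Gamma(t)c(t)=f(t)^*\Phi c+\int_{\mathbb R}\mathcal K(t,s)\big(c(t)-c(s)\big)ds+\int_{s\notin I}\mathcal K(t,s)c(s)\,ds .$$
We estimate the three terms in $L^2(I)$.

The first is $\Phi^*\Phi c$. By the Schur test $\|\Phi^*\Phi\|\le\int_{\mathbb R}k\le Cw^2$, so $\|\Phi^*\|\le Cw$ and this term is at most $Cw\|\Phi c\|$.

The second is at most $2\varepsilon\|c'\|_2$, because $\|c-c(\cdot-\tau)\|_2\le|\tau|\|c'\|_2$.

For the third, put $k_1(\tau)=\int_\tau^\infty k$. The term is bounded pointwise by $(k_1(t-t_0)+k_1(t_1-t))\|c\|_\infty$, and $\int_0^\infty k_1^2\le k_1(0)\varepsilon\le Cw^2$.

The last two terms of (3.5) obey the same bounds as the second and third terms here. In either case, therefore,
$$\|c'\|_2\le Cw(\|\Phi c\|+\|c\|_\infty)+C\varepsilon\|c'\|_2 ,$$
and the last term can be absorbed. ∎

*Bounds for the effective equation.* Suppose $\delta\equiv\delta(|I|)\le\theta$. Let $c$ solve (2.2) with $B(t_0)c(t_0)=x$, $\|x\|=1$. From the definition of $\mathcal L$,
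$$2\operatorname{Re}\int_I(c,\mathcal Lc)=\|B(t_1)c(t_1)\|^2-1+\|\Phi c\|^2 .$$
Proposition 3.1 and Lemma 4.1 then give
$$\|B(t_1)c(t_1)\|^2+\|\Phi c\|^2\le1+C(\varepsilon+\delta)\big(\|c\|_\infty^2+\|\Phi c\|^2\big).$$
Apply this first with $t_1$ replaced by a point of $I$ where $\|c(t)\|$ is largest. This gives $\|c\|_\infty\le C$. Applied on $I$, it then gives $\|\Phi c\|\le C$. Hence $\|c'\|_2\le Cw$.

*Bounds for the adjoint equation.* Let $\|z\|=1$, $\beta(t)=U(t,t_1)z$ and $y=B^{-1}\beta$. Then
$$\beta'(t)=\int_t^{t_1}K(t,s)\beta(s)\,ds .\tag{4.1}$$
Unitarity of (3.1) gives $\|y\|_\infty\le2$ and $\|\Phi y\|\le1$.

Replace $v(t)$ by $v(-t)$. Then $B(-t)$ solves the new equation (2.1), and $\beta(-t)$ solves the new forward equation on $-I$. So Lemma 4.1 applies to $y(-t)$, and $\|y'\|_2\le Cw$.

*Completion of the proof.* Integrating by parts and using (4.1),
$$\int_I(y,\mathcal Lc)=(\beta,Bc)\Big|_{t_0}^{t_1}=\big(z,[Z(t_1,t_0)-U(t_1,t_0)]x\big).$$
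Since $Mc'+\Gamma c=0$, Proposition 3.1 bounds the left side by $C(\varepsilon+\delta)$. This proves (a). ∎

## 5. A single bound state and small $r$

We prove part (b). Only the first moment $\varepsilon$ of $k$ is available, so we replace $\|c'\|_2$ by the quadratic variation
$$[\varphi]_J^2=\sup\sum_l|\varphi(s_{l+1})-\varphi(s_l)|^2 .$$
The supremum is over finite increasing sequences in the interval $J$. Write $F_J=\int_Jf$.

Let $J_l$ be non-overlapping subintervals of $I$, and let $\varphi_l$ be supported in $J_l$. Since $\int_{J_l}\int_{\mathbb R\setminus J_l}k(t-s)\le2\varepsilon$,
$$\Big\|\sum_l\Phi\varphi_l\Big\|^2\le\sum_l\big(\|\Phi\varphi_l\|^2+2\varepsilon\|\varphi_l\|_\infty^2\big).\tag{5.1}$$
Likewise $|(F_{[s,\tau]},F_{[\tau,t]})|\le\varepsilon$ for $s\le\tau\le t$, so
$$|\Lambda(t,s)-\Lambda(t,\tau)-\Lambda(\tau,s)|\le2\varepsilon .\tag{5.2}$$
The function $\ell(t)=\max_{t_0\le\tau\le t}\Lambda(\tau,t_0)$ is continuous and nondecreasing. For $t_0\le t\le t'$ these bounds give
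$$|\ell(t)-\Lambda(t,t_0)|\le2\varepsilon,\quad \Lambda(t',t)\le\ell(t')-\ell(t)+4\varepsilon,\quad |(F_{[t_0,t]},F_{[t_0,t']})-\ell(t)|\le3\varepsilon .\tag{5.3}$$

**Lemma 5.1.** *For a bounded interval $J$,*
$$\Big\|\int_Jf\varphi\Big\|\le4\|F_J\|\,\|\varphi\|_\infty+2\sqrt\varepsilon\,[\varphi]_J .$$

*Proof.* Let $\varphi$ be real. As in the IMS localization formula [CFKS],
$$\Big\|\int_Jf\varphi\Big\|^2=\operatorname{Re}\Big(F_J,\int_Jf\varphi^2\Big)-\tfrac12\iint_{J\times J}\mathcal K(t,s)\big(\varphi(t)-\varphi(s)\big)^2 .$$
Summing along progressions of step $\tau$ shows that $\int_{J\cap(J-\tau)}|\varphi(s+\tau)-\varphi(s)|^2ds\le\tau[\varphi]_J^2$. So the last term is at most $\varepsilon[\varphi]_J^2$ in modulus.

Let $S<\infty$ be the supremum of $\|\int_Jf\varphi\|$ over real $\varphi$ with $\|\varphi\|_\infty\le\frac12$ and $[\varphi]_J\le m$. This class is closed under squaring. Hence $S^2\le\|F_J\|S+\varepsilon m^2$, and so $S\le\|F_J\|+\sqrt\varepsilon\,m$. Now rescale, and treat real and imaginary parts separately. ∎

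Assume for the moment that $\ell(t_1)\le1$. Cut $I$ into $n\le2/\varepsilon$ intervals $I_i=[\tau_{i-1},\tau_i]$, on each of which $\ell$ grows by at most $\varepsilon$. By (5.3), $\|F_J\|^2\le2$ for $J\subset I$, and $\|F_J\|^2\le5\varepsilon$ for $J\subset I_i$.

Let $c(t)=B(t)^{-1}U(t,t_0)B(t_0)$ on $I$, now extended by *zero*. Unitarity gives $\|c\|_\infty+\|\Phi c\|\le C$. For $t\in I$ define
$$j(t)=|B(t)|^2c(t)-\tfrac12\iint_{s<t<t'}\big[\mathcal K(t',s)c(s)+\mathcal K(s,t')c(t')\big]ds\,dt' .$$
Then $j=c+O(\varepsilon)$. We differentiate, using
$$\overline B\,(Bc)'=-\int_{s<t}\mathcal K(t,s)c(s)\,ds,\qquad \overline B'B=-\tfrac12\int\operatorname{sgn}(t-s)\mathcal K(s,t)\,ds .$$
The terms containing $c(t)$ cancel, and what remains is
$$j'(t)=-\tfrac12\big(f(t),\Phi c\big).\tag{5.4}$$

**Lemma 5.2.** $\sum_i[c]_{I_i}^2\le C\varepsilon$.

*Proof.* Apply (5.1) to constants $\varphi_l$. By duality,
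$$\sum_l|(F_{J_l},\Phi c)|^2\le\big(\max_l\|F_{J_l}\|^2+2\varepsilon\big)\|\Phi c\|^2 .$$
With (5.4), this gives
$$[j]_I\le C,\qquad\sum_i[j]_{I_i}^2\le C\varepsilon .\tag{5.5}$$
By (A.1) below, $\kappa=|B|^2-\operatorname{Re}X$ is constant. Also $\kappa=1+O(\varepsilon)$. Thus $j=\kappa c+e$, where
$$e(t)=\tfrac12\iint_{s<t<t'}\big[\mathcal K(t',s)(c(t)-c(s))+\mathcal K(s,t')(c(t)-c(t'))\big]ds\,dt' .$$
Substitute $t'=s+\tau$ and $s=s_l\equiv\sigma+l\tau$, with $0\le\sigma<\tau$ and $l\in\mathbb Z$. Then $e=\frac12\int_0^\infty\int_0^\tau e_{\tau,\sigma}\,d\sigma\,d\tau$. The function $e_{\tau,\sigma}$ vanishes at the points $s_l$, and on $(s_l,s_{l+1})$ it equals
$$p_l\big(c(t)-c(s_l)\big)+\overline{p_l}\big(c(t)-c(s_{l+1})\big),\qquad|p_l|\le k(\tau).$$
On the closed cell $[s_l,s_{l+1}]$ its quadratic variation is at most $4k(\tau)[c]_{[s_l,s_{l+1}]}$.

An increment of $e_{\tau,\sigma}$ across several cells is a sum of two increments within cells. Hence $[e_{\tau,\sigma}]_{\mathbb R}\le4\sqrt2\,k(\tau)[c]_{\mathbb R}$. Integrating,
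$$[e]_{\mathbb R}\le3\varepsilon[c]_{\mathbb R}\le3\varepsilon\big([c]_I+2\|c\|_\infty\big).$$
The number $[c]_I$ is finite, because $c$ is Lipschitz on $I$. So the first bound in (5.5) gives $[c]_I\le C$, and then $[e]_{\mathbb R}\le C\varepsilon$. Since $\sum_i[e]_{I_i}^2\le[e]_{\mathbb R}^2$, the second bound in (5.5) proves the lemma. ∎

*An integral equation for $c$.* Let $\tilde c$ equal $c(\tau_{i-1})$ on $I_i$. By (5.1) and the two lemmas,
$$\|\Phi(c-\tilde c)\|^2\le C\varepsilon\sum_i[c]_{I_i}^2\le C\varepsilon^2 .$$
By Cauchy–Schwarz, $\sum_i[c]_{I_i}\le C\sqrt{n\varepsilon}\le C$. Hence $\int_I|c-\tilde c|\,d\ell\le C\varepsilon$. Moreover, $\tilde c$ is a linear combination of the functions $1_{[t_0,\tau_i]}$ whose coefficients have absolute sum at most $C$. The last bound in (5.3) now gives
$$(F_{[t_0,t]},\Phi c)=\int_{t_0}^t\tilde c\,d\ell+O(\varepsilon)=\int_{t_0}^tc\,d\ell+O(\varepsilon).$$
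Integrating (5.4), we obtain
$$c(t)=1-\tfrac12\int_{t_0}^tc\,d\ell+O(\varepsilon).$$
The function $e^{-\ell/2}$ solves this equation without the error term. Since $\ell\le1$, it follows that $c=e^{-\ell/2}+O(\varepsilon)=e^{-\Lambda(\cdot,t_0)/2}+O(\varepsilon)$ on $I$.

*Completion of the proof.* Put
$$D(t,s)=\big|B(t)^{-1}U(t,s)B(s)-e^{-\Lambda(t,s)/2}\big|,\qquad D_*=\sup_{t\ge s}D(t,s)<\infty .$$
If $\Lambda(\cdot,s)\le1$ on $[s,t]$, we have shown that $D(t,s)\le C\varepsilon$. Otherwise let $\tau$ be the first time with $\Lambda(\tau,s)=1$. By (3.3) and (5.2),
$$D(t,s)\le C\varepsilon+2D(\tau,s)+e^{-1/2}D(t,\tau)\le C\varepsilon+e^{-1/2}D_* .$$
Hence $D_*\le C\varepsilon$, which proves (b). ∎

## 6. Examples and applications

In this section there is a single bound state, and $W=\rho\widetilde W\rho$.

**Example 1: Schrödinger operators.** Let $H_0=-\Delta+V$ on $\mathbb R^n$, $n\ge3$, with $V$ smooth and rapidly decaying. Suppose there is one eigenvalue, which is simple, and that zero is neither an eigenvalue nor a resonance. Then (H2) holds with $r=n/2$ and $\rho=\langle x\rangle^{-\sigma}$, for large $\sigma$ [JK], [JSS].

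For $n\ge5$, Corollary 2.1 applies to every real measurable potential with $|W(t,x)|\le w\langle x\rangle^{-2\sigma}$, $w$ small. For $n=3$, Theorem 2.1(b) holds on windows of length $T_0$ with error $Cw^2T_0^{1/2}$. This is $O(w)$ on the time scale $w^{-2}$, as in [KW1], but for arbitrary forcing. It remains small for $T_0\ll w^{-4}$.

**Example 2: Multiphoton ionization.** Let $r>2$, and let $W$ have period $p$. Then $K(t+p,s+p)=K(t,s)$, so $B(t+p)=B(p)B(t)$ by uniqueness. The bounds on $B$ force $|B(p)|=1$.

By (5.2), the sequence $\Lambda(mp,0)$ is then additive up to $2\varepsilon$. It therefore lies within $2\varepsilon$ of $2\gamma mp$ for some $\gamma\ge0$. Since $\Lambda(t,s)\le Cw^2(t-s)$, the solution with $\phi(0)=\psi_0$ satisfies
$$\sup_{t\ge0}\big|\,|(\psi_0,\phi(t))|^2-e^{-2\gamma t}\big|\le C(1+p)w^2 .$$
This holds however small $\gamma$ is, so it covers transitions requiring any number of photons.

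For constant $W$ one finds $uB=e^{-iEt}$ and $\gamma=\pi(W\psi_0,\delta(H_c-E)P_c^\#W\psi_0)$. Here $H_c=H_0+\chi W\chi$, and
$$E=\lambda_0+(\psi_0,W\psi_0)-\big(W\psi_0,\mathrm{P.V.}(H_c-E)^{-1}P_c^\#W\psi_0\big).$$
Thus $E-i\gamma$ is the resonance position of [CJN].

**Example 3: Exponentiating first order perturbation theory.** The first order transition probability is
$$\Lambda_0(t,s)=\Big\|\int_s^te^{i(H_0-\lambda_0)\tau}P_c^\#W(\tau)\psi_0\,d\tau\Big\|^2 .$$
Put $\omega=\int_0^\infty\langle\tau\rangle^{-r}\min(1,w\langle\tau\rangle)\,d\tau$. This tends to zero with $w$, and it is $O(w)$ for $r>2$.

The function $b=e^{i\lambda_0t}uB$ satisfies $|b'|\le Cw$ and $|b|^2=1+O(\varepsilon)$. By Proposition 2.1, the integrands of the double integrals $\Lambda$ and $\Lambda_0$ differ by at most
$$C\|\widetilde W(\tau)\|\|\widetilde W(\tau')\|\langle\tau-\tau'\rangle^{-r}\big(\varepsilon+\min(1,w\langle\tau-\tau'\rangle)\big).$$
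Hence
$$|\Lambda(t,s)-\Lambda_0(t,s)|\le C(\varepsilon+\omega)\int_s^t\|\widetilde W(\tau)\|^2d\tau .$$
Fix $L$ and use windows of length $T=Lw^{-2}$, for which $\varepsilon\le C_L\omega$. For every $r>1$ and small $w$, Theorem 2.1(b) gives
$$|U(t,s)|^2=e^{-\Lambda_0(t,s)}+O_L(\omega),\qquad0\le t-s\le T.\tag{6.1}$$

**Theorem 6.1.** *Let $r>1$, and let $W$ act for all times. Suppose $\Lambda_0(s+T,s)\ge2$ for all $s\ge0$, where $T=Lw^{-2}$. If $w$ is small, depending on $L$, then every solution with $\phi(0)=\rho\xi$ satisfies $\|\rho\phi(t)\|=O(t^{-r})$ as $t\to+\infty$.*

*Proof.* By (6.1), $|U(t,t-T)|\le\frac12$ for $t\ge T$. Take $T_0=\infty$ in $k$, and put $q(\sigma)=\int_\sigma^{\sigma+T}k$. Then $q=O(\sigma^{-r})$ and $\int_0^\infty q\le C_L\omega\le\frac18$. By (3.2), for $t\ge T$,
$$|a(t)|\le\tfrac12|a(t-T)|+\int_0^{t-T}q(t-T-s)|a(s)|\,ds+O(t^{-r}).$$
Choose $\nu$ with $(1-\nu)^{-r}=\frac54$. For $N\ge2T/\nu$, let $S(t)=\sup_{0\le s\le t}(N+s)^r|a(s)|$.

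If $t-s\le\nu(N+t)$, then $(N+t)^r\le\frac54(N+s)^r$. For all other $s$ we have $q(t-T-s)\le C'(N+t)^{-r}$, with $C'$ independent of $N$. Hence
$$S(t)\le\big(\tfrac{25}{32}+C''N^{1-r}\big)S(t)+O(1),$$
with $C''$ independent of $N$. So $S$ is bounded when $N$ is large, and (3.4) finishes the proof. ∎

For a small multiple of a fixed almost periodic perturbation, $\Lambda_0(s+T,s)/T$ converges as $T\to\infty$, uniformly in $s$, to the usual golden rule rate. So Theorem 6.1 yields the local decay rate of [KW1] without their singular decay estimates.

**Example 4: Optimality.** Let $\mathcal H=\mathbb C\oplus L^2(\mathbb R,dE)$, $H_0=0\oplus E$ and $\psi_0=(1,0)$. For a unit vector $g\in L^2$, put
$$W=w\big((\psi_0,\cdot)g+(g,\cdot)\psi_0\big),$$
and let $\rho$ project onto the span of $\psi_0$ and $g$. Then $U(t,s)=U(t-s)$. If some propagator stays within $\delta_0$ of $U$ for all $t\ge s\ge0$, then
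$$|U(t+t')-U(t)U(t')|\le3\delta_0+\delta_0^2\qquad(t,t'\ge0).\tag{6.2}$$

First let $g$ be a Schwartz function, so that (H2) holds for every $r$. By (3.3), the left side of (6.2) is at least a constant times $w^2$ for a fixed small $t=t'$. So the error $O(w^2)$ is optimal.

Next let $|g(E)|^2=\frac12|E|e^{-|E|}$. Then $(g,e^{-iH_0t}g)=\operatorname{Re}(1+it)^{-2}$, so (H2) holds with $r=2$. The Laplace transform gives
$$\Theta(p)\equiv p\int_0^\infty e^{-pt}U(t)\,dt=\frac1{1+w^2J(p)},\qquad J(p)=\int_0^\infty\frac{Ee^{-E}}{p^2+E^2}\,dE .$$
The function $J$ decreases from $\infty$ to $0$, and $0\le-pJ'(p)\le1$. Choose $p$ with $\Theta(p)=\frac12$. Then
$$p^2\int_0^\infty\!\!\int_0^\infty e^{-p(t+t')}\big[U(t+t')-U(t)U(t')\big]dt\,dt'=\Theta-\Theta^2-p\Theta'\ge\frac{1-w^2}4 .$$
By (6.2), $\delta_0>\frac1{20}$ for every $w\le\frac12$. So at $r=2$ no time-local law is uniformly accurate, however weak the coupling.

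## 7. Appendix A: Proofs of Propositions 2.1 and 2.2

*Proposition 2.1.* Duhamel's formula reads
$$G(t,s)=G_0(t-s)-i\int_s^tG_0(t-\tau)\widetilde W(\tau)G(\tau,s)\,d\tau .$$
Since $\langle\cdot\rangle^{-r}*\langle\cdot\rangle^{-r}\le C\langle\cdot\rangle^{-r}$, iteration gives both bounds on $G$. Finally, $\|K(t,s)\|\le\|\widetilde W(t)\|\,\|G(t,s)\|\,\|\widetilde W(s)\|$. ∎

*Proposition 2.2.* Let $J$ be a compact interval and $0\le\mu\le1$. For $b\in W^{1,1}(J;\mathcal E)$ put
$$S_\mu b=b'+\frac\mu2\int_J\operatorname{sgn}(t-s)K(t,s)b(s)\,ds .$$
Using $K(t,s)^*=K(s,t)$, and with $s,t'$ ranging over $J$, we find
$$\frac d{dt}\Big[\|b(t)\|^2-\mu\operatorname{Re}\iint_{s<t<t'}\big(b(t'),K(t',s)b(s)\big)\Big]=2\operatorname{Re}(b,S_\mu b).\tag{A.1}$$
Hence, for $t,\tau\in J$,
$$\big|\,\|b(t)\|^2-\|b(\tau)\|^2\big|\le\varepsilon\|b\|_\infty^2+2\|b\|_\infty\|S_\mu b\|_1 .\tag{A.2}$$
So the map $b\mapsto(S_\mu b,b(\tau))$, from $W^{1,1}$ to $L^1\times\mathcal E$, is bounded below uniformly in $\mu$. It is invertible for $\mu=0$, hence also for $\mu=1$ by the method of continuity.

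Thus $S_1b=0$, $b(\tau)=x$ has a solution $b_J$, and $\|b_J\|_\infty^2\le\|x\|^2/(1-\varepsilon)$. The $b_J$ are uniformly Lipschitz. As $J\uparrow\mathbb R$, a subsequence converges weakly at every $t$. By dominated convergence, the limit is a bounded solution on $\mathbb R$.

Both (A.1) and (A.2) remain valid for bounded solutions on $\mathbb R$. So for each $\tau$, the map $b\mapsto b(\tau)$ is a bijection from these solutions onto $\mathcal E$. This gives existence, uniqueness and invertibility of $B$. The bound on $B^*B-1$ follows from (A.2). ∎

## 8. Appendix B: Proof of Theorem 2.1(c)

We use a time-varying form of the Adamyan–Arov–Krein theorem [AAK], [DV], argued with indefinite forms as in [TV]. The point specific to our problem is the choice of norm.

For a finitely supported sequence $x=(x_i)$ in $\mathcal E$, put $\hat x_i=\mathcal U(0,i)(x_i,0)$ and
$$\|x\|_*^2=2\varepsilon\Big\|\sum_i\hat x_i\Big\|^2+2\int_0^\infty k(\tau)\int_{\mathbb R}\Big\|\sum_{s<i\le s+\tau}\hat x_i\Big\|^2ds\,d\tau .$$
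Let $\mathcal M_j$ be the space of sequences supported in $\{0,\dots,j\}$. On $\mathcal M_j$ this is a Hilbert norm equivalent to the $\ell^2$ norm. If $ye_i$ denotes the sequence with the single entry $y$ at $i$, then $\|ye_i\|_*^2=4\varepsilon\|y\|^2$.

Let $x\in\mathcal M_j$, and let $z$ be finitely supported in $\{l\ge j\}$. Put
$$\alpha(s)=\sum_{i\le s}U(s,i)x_i,\qquad\beta(t)=\sum_{l\ge t}U(t,l)z_l .$$
By unitarity, $\|\alpha(s)\|\le\|\sum_i\hat x_i\|+\|\sum_{i>s}\hat x_i\|$. If $j-\tau<s<j$, the last sum runs over $s<i\le s+\tau$. Hence $\int_{s<j}k_1(j-s)\|\alpha(s)\|^2ds\le\|x\|_*^2$, and the analogous bound holds for $\beta$. By (3.3) and Cauchy–Schwarz,
$$\Big|\sum_{l,i}\big(z_l,[U(l,i)-U(l,j)U(j,i)]x_i\big)\Big|\le\iint_{s<j<t}k(t-s)\|\beta(t)\|\|\alpha(s)\|\le\|z\|_*\|x\|_* .$$

Put $q_jx=\sum_iU(j,i)x_i$. Let $h_j(x)$ be the supremum of $|\sum_{l,i}(z_l,U(l,i)x_i)|$ over such $z$ with $\|z\|_*\le1$. This is a bounded Hilbert seminorm on $\mathcal M_j$, and it has three properties:

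- $h_j\le\|\cdot\|_*$ on $\ker q_j$, by the last estimate;
- $\|q_jx\|\le2\sqrt\varepsilon\,h_j(x)$, by testing with $z=ye_j$;
- $h_{j+1}\le h_j$ on $\mathcal M_j$.

The form $Q_j=2\|\cdot\|_*^2-h_j^2$ is therefore uniformly negative on $\mathcal Ee_j$, and uniformly positive on the complementary space $\ker q_j$. So the $Q_j$-orthogonal complement $\mathcal P_j$ of $\mathcal Ee_j$ is also uniformly positive and complementary.

Give $\mathcal P_j$ and $\mathcal Ee_j$ the norm $|Q_j|^{1/2}$. A subspace on which $Q_j\ge0$ is the graph of a contraction from a subspace of $\mathcal P_j$ into $\mathcal Ee_j$. This contraction extends to all of $\mathcal P_j$. Since $Q_{j+1}\ge Q_j$ on $\mathcal M_j$, induction gives subspaces $\{0\}=\mathcal N_0\subset\mathcal N_1\subset\cdots$ with
$$\mathcal M_j=\mathcal N_j\dotplus\mathcal Ee_j,\qquad Q_j\ge0\ \text{on }\mathcal N_j .$$

For $i\le j$, define $\widetilde Z(j,i)$ by requiring $x\equiv ye_i-(\widetilde Z(j,i)y)e_j\in\mathcal N_j$. Because the $\mathcal N_j$ are nested, $\widetilde Z(l,j)\widetilde Z(j,i)=\widetilde Z(l,i)$. Moreover,
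$$\|(U-\widetilde Z)(j,i)y\|=\|q_jx\|\le2\sqrt{2\varepsilon}\,\|x\|_*\le6\varepsilon\big(\|y\|+\|\widetilde Z(j,i)y\|\big).$$
Thus $\|U(j,i)-\widetilde Z(j,i)\|\le Cw^2$.

Finally, $U$ is Lipschitz in each variable with constant $Cw^2$. In particular $\widetilde Z(j+1,j)=1+O(w^2)$. Taking $\log\widetilde Z(j+1,j)$ as the generator on $[j,j+1)$ extends the estimate to all $t\ge s\ge0$. ∎

## 9. Appendix C: Proof of Corollary 2.1

Now $\chi$ and $\eta$ are complementary projections, and the data of Theorem 2.1 are dense. We claim that complete ionization is equivalent to
$$\limsup_{t\to\infty}\|U(t,s)x\|\le\tfrac12\|x\|\qquad\text{for all }s\text{ and }x .\tag{C.1}$$
Necessity is clear. Conversely, let $a=U(\cdot,s)x$ and $A=\limsup\|a(t)\|$. By (3.3) and (C.1),
$$A\le\tfrac12\|a(\tau)\|+\int_s^\tau k_1(\tau-s')\|a(s')\|\,ds' .$$
Letting $\tau\to\infty$ gives $A\le(\frac12+\varepsilon)A$, so $A=0$. By (3.2) and dominated convergence, $a(t)\to0$ for a dense set of data, and hence for all data.

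(a) The estimate follows from Theorem 2.1(b). If $\Lambda(t,0)\to\infty$, then $\Lambda(t,s)\to\infty$ for every $s$, and (C.1) holds.

Otherwise take $t_0=0$ in (5.3). The function $\ell$ is then bounded, so $\sup_{t\ge s}\Lambda(t,s)\le5\varepsilon$ for large $s$. The survival probability stays above $1-Cw^2$.

(b) Here $\|U-Z\|\le\frac12$ for all $t\ge s$. If the solutions of (2.2) tend to zero, (C.1) follows.

Conversely, suppose ionization is complete. Then $z(t)=Z(t,s)x$ is bounded, and $\limsup\|z(t)\|\le\frac12\|z(\tau)\|$ for every $\tau$. Hence $z(t)\to0$.

(c) By density it suffices to treat the data of Theorem 2.1. For these, $\int_\tau^\infty\|v(t')^*d(\tau)\|\,dt'$ is bounded uniformly in $\tau\ge s$. By (3.1) and conservation of the norm, for $t\ge\tau$,
$$\|d(t)-d(\tau)\|^2\le\|a(\tau)\|^2+2\sup_{t'\ge\tau}\|a(t')\|\int_\tau^\infty\|v(t')^*d(\tau)\|\,dt' .$$
So $d(t)$ converges. By Proposition 2.1 and Cook's argument, $e^{iH_0t}u_c(t)$ converges strongly on $\operatorname{Ran}\chi$. Therefore $e^{iH_0t}\phi(t)$ converges. ∎
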